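\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statement}{Statement A}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\scalar}[1]{\langle #1 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Leb}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A two-body inequality under pinching]{A Two-Body Inequality for the $L^p$-Minkowski Problem under Pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subset\R^n$ be a smooth origin-symmetric convex body whose anisotropic metric is Euclidean up to a factor $\gamma>1$. Ivaki and Milman stated that the even $L^p$-Minkowski inequality and the corresponding uniqueness hold for $K$ when $1-\frac{n+1}{\gamma}\le p<1$, deducing this from a spectral estimate and a local-to-global principle. We give a shorter proof of the full spectral estimate, with no affine connections and no Bochner formula. We also show that the local-to-global principle is false. Without it we recover their theorem only in part: in the plane, for $p\ge -n+C_n(\gamma-1)$, and, by quoting the log-Brunn--Minkowski inequality, for $p\geq0$. The remaining negative exponents in dimensions $n\ge3$ are not settled here.
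\end{abstract}
\maketitle

\section{Introduction}

The uniqueness question in the even $L^p$-Minkowski problem asks whether an origin-symmetric convex body $K\subset\R^n$, $n\ge2$, is determined by the measure $S_pK:=h_K^{1-p}S_K$, where $h_K$ is its support function and $S_K$ its surface-area measure. Writing $\K_e$ for the class of these bodies, one asks whether
\begin{equation}\label{eq:U}
\forall L\in\K_e\qquad S_pL=S_pK\ \Rightarrow\ L=K .
\end{equation}
The variational counterpart of this question is the even $L^p$-Minkowski inequality
\begin{equation}\label{eq:M}
\forall L\in\K_e\qquad
\Big(\frac1{V(K)}\int_{\S^{n-1}}\Big(\frac{h_L}{h_K}\Big)^p dV_K\Big)^{1/p}\ge\Big(\frac{V(L)}{V(K)}\Big)^{1/n}.
\end{equation}
Here $V$ is volume, $V_K:=\frac1nh_KS_K$ is the cone-volume measure, and for $p=0$ the left-hand side is the geometric mean.

\subsection{Main Results}

Let $\K^2_{+,e}$ and $\K^{2,\omega}_{+,e}$ consist of the bodies in $\K_e$ with positive curvature and with boundary of class $C^2$ and $C^{2,\omega}$, respectively. We call $K\in\K^{2,\omega}_{+,e}$ \emph{$\gamma$-pinched} if there are $\ell\in\mathrm{GL}(n,\R)$ and $0<\alpha<\beta=\gamma\alpha$ with
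\[
\alpha\,\mathrm{Id}\le D^2\tfrac12\norm{x}_{\ell K}^2\le\beta\,\mathrm{Id}\qquad\forall x\in\S^{n-1}.
\]
Put $p_\gamma:=1-\frac{n+1}\gamma$. The main theorem of Ivaki and Milman \cite[Theorem 1.2]{IM} is the following.

\begin{statement}
If $K$ is $\gamma$-pinched and $p\in[p_\gamma,1)$, then \eqref{eq:U} and \eqref{eq:M} hold, and equality in \eqref{eq:M} occurs exactly when $L$ is a dilate of $K$.
\end{statement}

Their argument has two steps. The step carried out in \cite{IM} bounds the first non-zero even eigenvalue $\lambda_{1,e}(-\Delta_K)$ of the Hilbert--Brunn--Minkowski operator. We give a simpler proof of this bound.

\begin{theorem}[{\cite[Theorem 3.1]{IM}}]\label{thm:spectral}
If $K$ is $\gamma$-pinched, then $\lambda_{1,e}(-\Delta_K)>n-p_\gamma$.
\end{theorem}

The second step is a quoted local-to-global principle \cite[Theorem 2.6]{IM}. For $p\in(-n,1)$, it asserts that if $\lambda_{1,e}>n-p$ throughout a $C^{2,\omega}$-path-connected family containing the Euclidean ball $B_2^n$, then every member of the family satisfies \eqref{eq:U} and \eqref{eq:M}. Together with Theorem \ref{thm:spectral}, this would give all of Statement A. We cannot offer that deduction as a proof, because the principle is false.

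\begin{theorem}\label{thm:counter}
For each $n\ge2$ there are $p\in(-n,0)$ and a smooth path $(K_t)_{0\le t\le\eps}$ of smooth bodies in $\K^2_{+,e}$, with $K_0=B_2^n$, such that $\lambda_{1,e}(-\Delta_{K_t})>n-p$ for all $t$, while both \eqref{eq:U} and \eqref{eq:M} fail for $K_\eps$.
\end{theorem}

This does not disprove Statement A, but it shows that a different global argument is needed. We supply one in the following cases.

\begin{theorem}\label{thm:global}
Statement A holds under any one of the following additional assumptions:
\begin{enumerate}
\item[(a)] $n=2$;
\item[(b)] $p\ge-n+C_n(\gamma-1)$, where $C_n:=(17n^3)^{n+2}$;
\item[(c)] $p\ge0$.
\end{enumerate}
\end{theorem}

\textbf{We thus fall short of Statement A at full strength.} The case of $n\ge3$ and $p<0$ outside the range (b) is not proved here, and we know of no valid proof of it. Moreover, for $p\ge0$ we quote the log-Brunn--Minkowski inequality, which carries the main difficulty in that range. Theorems \ref{thm:spectral} and \ref{thm:counter}, and Theorem \ref{thm:global} for $p<0$, use only classical results.

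\subsection{Comparison with previous work}

Milman \cite{Mil} obtained even spectral gaps under pinching by applying the local Brunn--Minkowski inequality of $K$ to the coordinates of an odd vector field, and this was refined in \cite{IM}. For $K=B_2^n$, Ivaki and Milman \cite{IM2} applied the local inequality of the \emph{unknown} body $L$ to its inverse Gauss map $X_L$. This gave a short proof of the even case of the Brendle--Choi--Daskalopoulos theorem \cite{BCD}.

Our Lemma \ref{lem:key} combines these two ideas by testing the local inequality of $L$ with $X_L-\chi(h_L/h_K)X_K$. Its linearization at $L=K$ is the quadratic inequality of \cite{IM}, and we borrow their choice of parameter. Working with two bodies shortens the computation, since the energy of the test field is expressed directly through $\Delta_K$ and $\Delta_L$. The conjugate connections, the centro-affine Bochner formula, the smoothing of $K$ and the affine invariance of the spectrum all become unnecessary. The lemma also applies when $L$ is far from $K$, which is the source of (a) and (b).

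In \cite{IM} the local-to-global principle is attributed to \cite{Mil}, following \cite{KM,CHLL}. Theorem \ref{thm:counter} concerns its version for subfamilies, and does not contradict the results of \cite{CHLL}. For uniqueness with nearly constant data and $p>-1$, see \cite{BCLS}. The log-Brunn--Minkowski inequality was proved in the plane by B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ}, and in all dimensions in the recent preprint \cite{OAI}.

\section{Preliminaries}

Throughout, $m:=n-1$ and $\sigma:=1/\gamma\in(0,1)$. Integrals are over $\S^{n-1}$, whose Lebesgue measure is $\Leb$. Support functions are extended $1$-homogeneously to $\R^n\setminus\{0\}$, and other functions $0$-homogeneously.

\subsection{Convex Geometry}

For $K\in\K^2_{+,e}$, let $X_K:=Dh_K$ be the inverse Gauss map. Its differential at $\theta$ is the positive-definite operator $A_K:=D^2h_K|_{\theta^\perp}$, and $dS_K=\det A_K\,d\Leb$.

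The Wulff shape of a positive continuous function $g$ is
\[
[g]:=\{x:\scalar{x,\theta}\le g(\theta)\ \ \forall\theta\in\S^{n-1}\}.
\]
Aleksandrov's lemma \cite[Section 7.5]{Sch} states that if $(g_t-h_L)/t\to f$ uniformly as $t\to0$, then $\frac{d}{dt}\big|_{t=0}V([g_t])=\int f\,dS_L$.

Fix $K\in\K^{2,\omega}_{+,e}$. Let $M_p$ denote the $p$-mean with respect to $V_K/V(K)$, and set $J_p(L):=M_p(h_L/h_K)V(L)^{-1/n}$. Then \eqref{eq:M} says that $K$ minimizes $J_p$ on $\K_e$. The following facts are standard (cf.\ \cite{CW,Mil}).

\begin{lemma}\label{lem:var}
Let $p\in(-n,1)$.
\begin{enumerate}
\item[(i)] Every $L\in\K_e$ with $S_pL=S_pK$ belongs to $\K^2_{+,e}$.
\item[(ii)] Every minimizer of $J_p$ has a dilate $L$ with $S_pL=S_pK$.
\item[(iii)] If $p<0$, then \eqref{eq:U} implies \eqref{eq:M}, with equality exactly for the dilates of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The measure $S_L=h_L^{p-1}S_pK$ has a positive H\"older density. By Caffarelli's regularity theorem for the Minkowski problem \cite{Caf}, any such body has $C^2$ boundary and positive curvature.

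(ii) Let $L$ be a minimizer and let $f$ be even and continuous. Since $h_{[g]}\le g$, the function
\[
t\mapsto M_p\big((h_L+tf)/h_K\big)\,V([h_L+tf])^{-1/n}
\]
is minimal at $t=0$. Differentiating gives $\int fh_L^{p-1}dS_pK=c\int f\,dS_L$, with $c>0$ independent of $f$. So $S_pK=cS_pL$, and $S_p$ is homogeneous of degree $n-p\neq0$.

(iii) By (ii), it suffices to show that $\int h_L^p\,dS_pK$ attains its supremum subject to $V(L)=1$. The Blaschke--Santal\'o inequality bounds $\int h_L^{-n}d\Leb$, so the functions $h_L^p$ are uniformly integrable. If the diameters of a sequence $L_j$ tend to infinity, then $h_{L_j}\to\infty$ almost everywhere along a subsequence, and the integrals tend to zero. A maximizing sequence is therefore bounded, and Blaschke's selection theorem applies.
\end{proof}

\subsection{Anisotropic metric}

Given $\theta\in\S^{n-1}$, let $|\cdot|_\theta$ be the Euclidean norm on $\R^n$ defined by $D^2\frac12\norm{\cdot}_K^2$ at $X_K(\theta)$. If $K$ is $\gamma$-pinched, then
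\begin{equation}\label{eq:pinch}
\alpha|\ell v|^2\le|v|_\theta^2\le\beta|\ell v|^2\qquad\forall v\in\R^n .
\end{equation}
By Legendre duality, this Hessian is the inverse of $D^2\frac12h_K^2=X_K\otimes X_K+h_KD^2h_K$. With respect to the splitting $\R^n=\R X_K\oplus\theta^\perp$, the latter tensor is block diagonal with blocks $1$ and $h_KA_K$. Hence
\begin{equation}\label{eq:split}
|tX_K+y|_\theta^2=t^2+h_K^{-1}\scalar{A_K^{-1}y,y}\qquad(t\in\R,\ y\perp\theta).
\end{equation}

\subsection{Local Brunn--Minkowski inequality}

For $K\in\K^2_{+,e}$, define
\[
|df|_K^2:=h_K\scalar{A_K^{-1}Df,Df},\qquad
\Delta_Kf:=\tr\big(A_K^{-1}D^2(fh_K)|_{\theta^\perp}\big)-mf .
\]
We use two classical facts, for which see \cite[Section 5]{KM}. For $f$ Lipschitz and $g\in C^2$,
\begin{gather}
-\int f\Delta_Kg\,dV_K=\int\scalar{df,dg}_K\,dV_K,\label{eq:ibp}\\
\int f\,dV_K=0\ \Rightarrow\ m\int f^2dV_K\le\int|df|_K^2\,dV_K.\label{eq:BM}
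\end{gather}
The second is Hilbert's infinitesimal form of the Brunn--Minkowski inequality. It applies in particular to every odd $f$.

The operator $-\Delta_K$ has discrete spectrum, and $\lambda_{1,e}(-\Delta_K)$ is the best constant that can replace $m$ in \eqref{eq:BM} for even $f$. If $K\in\K^{2,\omega}_{+,e}$, its coefficients are H\"older continuous, so its eigenfunctions are $C^2$.

\section{Local spectral estimate}

\begin{lemma}[Two-body inequality]\label{lem:key}
Let $K$ be $\gamma$-pinched, $L\in\K^2_{+,e}$ and $u:=h_L/h_K$. For every continuous, piecewise $C^1$ function $\chi=\chi(u)$,
\begin{multline}\label{eq:key}
m\sigma\int|du|_K^2\,dV_L\\
\le\int\Big[u\Delta_Ku+m(1-\sigma)(u-\chi)^2+\Big(\chi'+\frac\chi u\Big)^2|du|_L^2\Big]dV_L .
\end{multline}
\end{lemma}

\begin{proof}
The field
\[
F:=X_L-\chi X_K=(u-\chi)X_K+h_KDu
\]
is odd. Apply \eqref{eq:BM} for the body $L$ to each coordinate of $\ell F$, sum, and use \eqref{eq:pinch}:
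\begin{equation}\label{eq:vec}
m\sigma\int|F|_\theta^2\,dV_L\le\int\sum_{i=1}^m|dF(e_i)|_\theta^2\,dV_L .
\end{equation}
Here $(e_i)$ is any basis of $\theta^\perp$ with $\sum e_i\otimes e_i=h_LA_L^{-1}$.

By \eqref{eq:split}, $|F|_\theta^2=(u-\chi)^2+|du|_K^2$. Since $dF(e)=(A_L-\chi A_K)e-\chi'du(e)X_K$ almost everywhere, \eqref{eq:split} also gives
\begin{align*}
\sum_i|dF(e_i)|_\theta^2
&=\chi'^2|du|_L^2+u\big[\tr(A_K^{-1}A_L)-2m\chi+\chi^2\tr(A_L^{-1}A_K)\big]\\
&=\chi'^2|du|_L^2+u\Delta_Ku+m(u-\chi)^2+u\chi^2\Delta_L(1/u),
\end{align*}
where the second line is just the definition of $\Delta_K$ and $\Delta_L$. By \eqref{eq:ibp},
\[
\int u\chi^2\Delta_L(1/u)\,dV_L=\int\Big(\frac{\chi^2}{u^2}+\frac{2\chi\chi'}u\Big)|du|_L^2\,dV_L .
\]
Substituting into \eqref{eq:vec} yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Let $\lambda:=\lambda_{1,e}(-\Delta_K)$, and let $f$ be a corresponding even eigenfunction with $\int f^2dV_K=1$. Note that $\int f\,dV_K=0$. For small $\eps$, the function $(1+\eps f)h_K$ is the support function of some $L\in\K^2_{+,e}$, and
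\begin{equation}\label{eq:lin}
\frac{dV_L}{dV_K}=u\det(A_K^{-1}A_L)=1+\eps(\Delta_Kf+nf)+O(\eps^2).
\end{equation}
Take $\chi=u^{-\sigma}$ in \eqref{eq:key}, divide by $\eps^2$ and let $\eps\to0$:
\[
m\sigma\lambda\le\lambda(\lambda-n-1)+m(1-\sigma)(1+\sigma)^2+(1-\sigma)^2\lambda .
\]
This rearranges to
\[
(\lambda-1+\sigma^2)\big(\lambda-m(1+\sigma)\big)\ge2\sigma\lambda .
\]
Since $\lambda\ge m\ge1$, the first factor lies in $(0,\lambda)$. The second therefore exceeds $2\sigma$, that is, $\lambda>m+(n+1)\sigma=n-p_\gamma$.
\end{proof}

\section{Global uniqueness}

We now prove Theorem \ref{thm:global}. The case $p\ge0$ is treated last, so suppose first that $p\in[p_\gamma,0)$. By Lemma \ref{lem:var} we need only prove \eqref{eq:U}, and only for $L\in\K^2_{+,e}$.

Let $S_pL=S_pK$, which means that $V_L=u^pV_K$. It suffices to show that $u$ is constant, since homogeneity then forces $u=1$. By \eqref{eq:ibp},
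\[
\int u\Delta_Ku\,dV_L=-(p+1)\int|du|_K^2\,dV_L,
\]
so \eqref{eq:key} becomes
\begin{multline}\label{eq:sol}
(p+1+m\sigma)\int|du|_K^2\,dV_L\\
\le\int\Big[m(1-\sigma)(u-\chi)^2+\Big(\chi'+\frac\chi u\Big)^2|du|_L^2\Big]dV_L .
\end{multline}
The last term involves the metric of the unknown body. In the plane the equation determines this metric. In higher dimensions we choose $\chi$ so that the term vanishes.

\subsection{The plane}

Let $n=2$ and $q:=2-p\in(2,4)$. After increasing $\beta$ we may assume that $p=p_\gamma$. Then $1-\sigma=\frac{4-q}3$ and $p+1+\sigma=2(1-\sigma)$. The equation reads $A_L=u^{p-1}A_K$, whence
\[
-\Delta_Ku=u(1-u^{-q}),\qquad|du|_L^2=u^q|du|_K^2 .
\]
Take $\chi=u^{1-\tau}$, where $\tau=2$ for $u\ge1$ and $\tau=q/2$ for $u<1$. For $u\ne1$, put
\[
x:=u^{-\tau},\qquad R:=\frac{1-x}{1-u^{-q}}>0,\qquad\Phi(u):=u^{p+1}(1-x)R .
\]
With $\Phi(1):=0$, the function $\Phi$ is continuous and piecewise $C^1$, and $u^p(u-\chi)^2=-\Phi(u)\Delta_Ku$. Thus
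\[
\int(u-\chi)^2dV_L=\int u^{-p}\Phi'(u)|du|_K^2\,dV_L .
\]
Using $u^{-q}R=R-(1-x)$, we compute
\[
u^{-p}\Phi'=(p+1)(1-x)R+2\tau xR-qu^{-q}R^2=R\big[3(1-x)+2\tau x-qR\big].
\]
Since $du=0$ almost everywhere on $\{u=1\}$, dividing \eqref{eq:sol} by $1-\sigma$ gives $\int_{\{u\neq1\}}(W-2)|du|_K^2\,dV_L\ge0$, where
\[
W:=R\big[3(1-x)+2\tau x-qR\big]+\frac{3(2-\tau)^2}{4-q}\,x^2u^q .
\]

It remains to check that $W<2$. If $u>1$, then $x<1$ and
\[
W=R(3+x-qR)<R(4-qR)\le4/q<2 .
\]
If $u<1$, then $x^2u^q=1$ and $R=\frac1{1+x}\in(0,\frac12)$, so
\[
W=6R+q\big(\tfrac14-R-R^2\big).
\]
For fixed $R$ this is affine in $q$. At $q=2$ it equals $\frac12+4R-2R^2<2$, and at $q=4$ it equals $1+2R-4R^2<2$. Hence $u$ is constant.

\subsection{Bodies near an ellipsoid}

Put $N:=16n^3$. We claim that for some constant $c\ge0$,
\begin{equation}\label{eq:claim}
m\int\Big(u-\frac cu\Big)^2dV_L\le(1+N)^2N^n\gamma\int|du|_K^2\,dV_L .
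\end{equation}
Given the claim, take $\chi=c/u$ in \eqref{eq:sol}. If $u$ were not constant, we would get
\[
p+n\le m(1-\sigma)+(1+N)^2N^n(\gamma-1)<C_n(\gamma-1),
\]
contrary to (b). To prove \eqref{eq:claim}, let $u_-:=\min u$ and $u_+:=\max u$.

\emph{Suppose that $u_+\le Nu_-$.} Let $a$ be the $V_K$-mean of $u$ and take $c=a^2$. Then $|u-c/u|\le(1+N)|u-a|$, and the density $u^p=dV_L/dV_K$ varies by a factor of at most $N^n$. So \eqref{eq:claim} follows from \eqref{eq:BM} for $K$, applied to $u-a$.

\emph{Suppose that $u_+>Nu_-$.} Take $c=0$ and write $\mu:=V_L/V(L)$. Choose $e\in\S^{n-1}$ with $u(e)=u_-$. The divergence theorem on $L$ for the field $x\mapsto\scalar{x,e}X_K(e)$ gives
\[
h_K(e)V(L)=\int\scalar{X_L(\theta),e}\scalar{X_K(e),\theta}\,dS_L(\theta)\le nh_L(e)\int\frac{dV_L}u .
\]
Thus $\int(u_-/u)\,d\mu\ge\frac1n$. As $u_-/u\le1$, it follows that $\mu(u\le2nu_-)\ge\frac1{2n}$.

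Next choose $e$ with $u(e)=u_+$. The cone over $\{x\in\partial L:\norm{x}_K\le tu_+\}$ lies in the slab $|\scalar{x,e}|\le th_L(e)$. Among the sections of $L$ orthogonal to $e$ the central one is the largest, so this cone has volume at most $2th_L(e)|L\cap e^\perp|$. Comparison with a double cone gives $V(L)\ge\frac2nh_L(e)|L\cap e^\perp|$. Therefore $\mu(\norm{X_L}_K\le tu_+)\le nt$.

With $t=\frac1{4n^2}$, these two bounds show that on a set of $\mu$-measure at least $\frac1{4n}$,
\[
\norm{X_L-uX_K}_K\ge\frac{u_+}{4n^2}-2nu_-\ge\frac{u_+}{8n^2}.
\]
Euler's identity and \eqref{eq:pinch} give $\norm{v}_K^2\le\beta|\ell v|^2\le\gamma|v|_\theta^2$, so $\norm{X_L-uX_K}_K^2\le\gamma|du|_K^2$. Hence
\[
\int u^2d\mu\le u_+^2\le256n^5\gamma\int|du|_K^2\,d\mu .
\]
Since $256n^5m\le N^2$, this proves \eqref{eq:claim}.

\subsection{Non-negative exponents}

The log-Brunn--Minkowski inequality (\cite{BLYZ} for $n=2$, \cite{OAI} in general) states that for all $K,L\in\K_e$ and $t\in[0,1]$,
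\begin{equation}\label{eq:logBM}
\phi(t):=\log V([h_K^{1-t}h_L^t])\ge(1-t)\log V(K)+t\log V(L).
\end{equation}
Differentiating at $t=0$ gives \eqref{eq:M} with $p=0$ for every pair in $\K_e$. Jensen's inequality extends it to $p>0$.

Now let $K$ be $\gamma$-pinched, let $p\ge\max(p_\gamma,0)$, and suppose that equality holds in \eqref{eq:M}. If $p>0$, then $u$ is constant, by the equality case of Jensen's inequality and because $V_K$ has full support.

If $p=0$, then $L$ minimizes $J_0$, so $w:=\log u$ is $C^2$ by Lemma \ref{lem:var}. For small $t$, the function $h_Ke^{tw}$ supports a body $L_t\in\K^2_{+,e}$, and $\frac d{dt}V(L_t)=n\int w\,dV_{L_t}$. Expanding $V_{L_t}$ as in \eqref{eq:lin}, we find
\[
\phi'(0)=n\bar w,\qquad\phi''(0)=\frac n{V(K)}\int\big(n(w-\bar w)^2-|dw|_K^2\big)dV_K,
\]
where $\bar w$ is the $V_K$-mean of $w$. By the assumed equality, the two sides of \eqref{eq:logBM} agree to first order at $t=0$. Hence $\phi''(0)\ge0$. Theorem \ref{thm:spectral} gives $\lambda_{1,e}(-\Delta_K)>n$, so $w$ is constant.

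Finally, suppose that $S_pL=S_pK$. Since $V_L=u^pV_K$, the left-hand sides of \eqref{eq:M} for the pairs $(K,L)$ and $(L,K)$ have product $1$. So do the right-hand sides, and both inequalities are therefore equalities. Thus $L$ is a dilate of $K$, and $L=K$ by homogeneity. This completes the proof of Theorem \ref{thm:global}. \qed

\section{Failure of the local-to-global principle}

A perturbation of the ball by a spherical harmonic of degree six lowers $\lambda_{1,e}$ at most to second order, while ellipsoids detect it to first order.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $\bar\nabla$ and $\bar\Delta$ denote the round connection and Laplacian. Put $Y:=\operatorname{Re}(\theta_1+i\theta_2)^6$, so that $\bar\Delta Y=-6(n+4)Y$. For small $t\ge0$, let $K_t$ have support function $h_t:=1+tY$. Then $A_t:=A_{K_t}=\mathrm{Id}+t(\bar\nabla^2Y+Y\,\mathrm{Id})$. All constants below depend only on $n$.

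\emph{The spectral gap.} The Rayleigh quotient of $-\Delta_{K_t}$ is $\mathcal D_t/\mathcal N_t$, where
\[
\mathcal D_t(f):=\int h_t^2\det A_t\,\scalar{A_t^{-1}\bar\nabla f,\bar\nabla f}\,d\Leb,\qquad
\mathcal N_t(f):=\int f^2h_t\det A_t\,d\Leb .
\]
The derivatives of these forms at $t=0$ are linear combinations of
\[
\int Yf^2d\Leb,\qquad\int Y|\bar\nabla f|^2d\Leb,\qquad\int\bar\nabla^2Y(\bar\nabla f,\bar\nabla f)\,d\Leb .
\]
All three vanish when $f$ is a spherical harmonic of degree two. Indeed, $f^2$ and $|\bar\nabla f|^2$ are then restrictions of polynomials of degree at most four, and integration by parts turns the third integral into $\int(\frac12|\bar\nabla f|^2-nf^2)\bar\Delta Y\,d\Leb$.

Let $f$ be even with $\int f\,dV_{K_t}=0$. Split $f=f_0+f_2+f_*$ into harmonics of degree $0$, degree $2$ and degrees at least $4$. Let $a$ and $b$ be the $L^2(\Leb)$-norms of $\bar\nabla f_2$ and $\bar\nabla f_*$. We have $\mathcal N_t(f)\le\mathcal N_t(f_2+f_*)$. The eigenvalue of $-\bar\Delta$ is $2n$ in degree $2$ and exceeds $4n$ in degrees at least $4$. Hence
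\[
\mathcal D_t(f)\ge a^2+b^2-\eta,\qquad2n\,\mathcal N_t(f)\le a^2+\tfrac12b^2+\eta,
\]
where, for small $t$,
\[
\eta=C(t^2a^2+tab+tb^2)\le C't^2a^2+\tfrac14b^2 .
\]
It follows that $\lambda_{1,e}(-\Delta_{K_t})\ge2n-C''t^2$ for some $C''>0$. Given a small $\eps>0$, set $p:=-n+2C''\eps^2$. Then $\lambda_{1,e}(-\Delta_{K_t})>n-p$ for all $t\in[0,\eps]$.

\emph{The competitor.} Let $Z:=\theta_1^2-\theta_2^2$. Polar coordinates in $(\theta_1,\theta_2)$ show that $\int Z^jY\,d\Leb$ vanishes for $j\le2$ and is positive for $j=3$. So we can fix a small $s>0$ with $\int(1+sZ)^{-n/2}Y\,d\Leb<0$. Let $E$ be the ellipsoid of volume $V(B_2^n)$ with $h_E^2$ proportional to $1+sZ$ on the sphere. Then
\[
\int h_E^{-n}d\Leb=nV(B_2^n),\qquad\kappa:=-\int h_E^{-n}Y\,d\Leb>0 .
\]
The density of $S_pK_\eps$ is $h_\eps^{1-p}\det A_\eps=1-4(n+6)\eps Y+O(\eps^2)$, and $V(K_\eps)=V(B_2^n)+O(\eps^2)$. Consequently,
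\[
\int h_E^p\,dS_pK_\eps-nV(K_\eps)^{1-\frac pn}V(E)^{\frac pn}=4(n+6)\kappa\eps+O(\eps^2),
\]
which is positive for small $\eps$. Since $p<0$, this contradicts \eqref{eq:M} for $K=K_\eps$ and $L=E$. By Lemma \ref{lem:var}(iii), \eqref{eq:U} fails as well.
\end{proof}

\end{document}
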